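\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cO{\mathcal O}
\def\Ext{\operatorname{Ext}}\def\End{\operatorname{End}}
\def\Spec{\operatorname{Spec}}\def\Sym{\operatorname{Sym}}

\title{Redshift for the motivic Mahowald invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Quigley predicted that the motivic Mahowald invariant over $\Spec(\mathbb C)$ raises the height of both classical and exotic periodic families by one. We prove the exotic prediction at every height. At the prime $2$, the Mahowald invariants of a $w_n$-periodic family which is detected at height $n$ have the bidegrees of powers of $w_{n+1}$ up to bounded error, and they belong to finitely many $w_{n+1}$-periodic families in the homotopy of finite stunted lens spectra. The same argument proves the corresponding form of the algebraic Mahowald--Ravenel conjecture over the classical Steenrod algebra. The prediction for $v_n$ is false: we give an explicit $v_2$-periodic family in the $3$-complete motivic stable stems whose Mahowald invariants grow too quickly.

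\section{Introduction}

Lin's Theorem \cite{LDMA} presents the $2$-complete sphere as the limit of the spectra $\Sigma RP^\infty_{-m}$. The Mahowald invariant of a stable homotopy class records the first cell of this tower on which the class is seen. Mahowald and Ravenel conjectured that it turns $v_n$-periodic families into $v_{n+1}$-periodic families \cite{MR87,MR93}. The evidence includes their computation for the powers of $2$ and work of Sadofsky \cite{Sad} and Behrens \cite{Beh}. There is an algebraic version of the conjecture for $\Ext$ over the Steenrod algebra $A$. Shick computed the invariants of powers of $v_n$ over the subalgebras $A(r)$ \cite{Shi87}, and he explains in \cite{Shi26} why the conjecture over $A$ has remained open.

Motivic homotopy theory over $\Spec(\mathbb C)$ has a second sequence of periodicities $w_0=\eta,w_1,w_2,\dots$, due to Andrews \cite{And}, Gheorghe \cite{Ghe} and Krause \cite{Kra}. Quigley defined a motivic Mahowald invariant and showed that it takes the powers of $\eta$ to Andrews' $w_1$-periodic families \cite{Qui}. He proposed that it takes $v_n$-periodic classes to $v_{n+1}$-periodic classes, and $w_n$-periodic classes to $w_{n+1}$-periodic classes, for all $n$. We prove a form of the second statement and disprove the first.

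We work with $2$-complete cellular motivic spectra until Section~\ref{v2}. Fix $n\ge0$ and write
$$\pi^{s,t}=\pi_{2t-s,t},\qquad \omega=2^{n+1}-1,\qquad \omega'=2\omega+1 .$$
Then $w_n$ has degree $(s,t)=(1,\omega)$ and $w_{n+1}$ has degree $(1,\omega')$. A finite spectrum $X$ has \emph{slope} $\ge\kappa$ if $\pi^{s,t}X=0$ for $t<\kappa s-C$, for some $C$. Let $\cC_n$ be the thick subcategory of finite spectra of slope $\ge\omega$ which are killed by powers of $2$ and $\tau$. A \emph{$w_n$-self-map} of a spectrum $W$ of slope $\ge\omega$ is a self-map $v$ of degree $(\sigma,\omega\sigma)$, $\sigma>0$, whose cofiber has slope $\ge\omega+1$. Every such $W$ has one \cite{Kra}. A \emph{$w_n$-periodic family} in $\pi_{**}Y$ is a sequence $fv^j\iota$ with $\iota\in\pi_{**}W$ and $f\colon W\to Y$.

Let $P_m=\Sigma^{1,0}\underline L^\infty_{-m}$ be the suspended stunted lens spectra, which receive compatible maps from the sphere \cite{Gre}. For $Y$ finite and $\alpha\in\pi^{s,t}Y$, let $m(\alpha)$ be the least $m$ such that $\alpha$ is nonzero in $\pi^{s,t}(P_m\otimes Y)$. We call this nonzero image $M(\alpha)$. Its lifts to the two bottom cells form the coset from which Quigley reads off the Mahowald invariant, which therefore lies in $\pi^{s+1,t+m(\alpha)}Y$ or $\pi^{s,t+m(\alpha)-1}Y$.

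\begin{mthm}\label{A}
Let $W\xrightarrow{f}Y\xrightarrow{g}X$ be maps of finite spectra with $W,X\in\cC_n$, and fix $d\in\mathbb Z$. Consider the classes $\alpha=fy$ with $y\in\pi^{s,\omega s+d}W$, $s$ sufficiently large, and $g\alpha\ne0$.
\begin{enumerate}
\item The difference $m(\alpha)-2^{n+1}s$ is bounded. Hence the Mahowald invariant of $\alpha$ has degree $s|w_{n+1}|+O(1)$.
\item There are finitely many $w_{n+1}$-periodic families, each in $\pi_{**}(K\otimes Y)$ for some finite stunted lens spectrum $K$, with the following property. Every $M(\alpha)$ is the image of a member of one of these families, under an identification of a suspension of $K$ with a bottom skeleton of $P_{m(\alpha)}$.
\end{enumerate}
\end{mthm}

The members of a $w_n$-periodic family lie on such a line, and the torsion conditions on $W$ cost nothing (Remark~\ref{torsion}). The condition $g\alpha\neq0$ says that the family is detected at height $n$. If $Y\in\cC_n$, we may take $W=Y=X$, and then no such condition is needed. For the powers of $\eta$ we get $m(\eta^j)=2j+O(1)$, in agreement with \cite{Qui}.

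\begin{mthm}\label{B}
Theorem~\ref{A} holds for bounded complexes of finite comodules over the classical dual Steenrod algebra. Here $\pi^{s,t}$ becomes $\Ext^{s,t}$, $w_n$ becomes $v_n$, $P_m$ becomes $H_*\Sigma RP^\infty_{-m}$, and $\cC_n$ consists of the complexes with no $P^j_i$-homology for $|P^j_i|<|Q_n|$.
\end{mthm}

At $p=3$, the motivic Mahowald invariant is defined using \cite{GR}. Let $\partial\colon C\tau\to S^{1,-1}$ be the projection onto the top cell. The classes $\beta_j$ of the Adams--Novikov $E_2$-term lie in $\pi_{**}C\tau$. Since $|v_3|-|v_2|=18\cdot(2,1)$ in (stem, weight), redshift predicts $m(\alpha_j)=18j+O(1)$ for a family $\alpha_j=fv_2^j\iota$.

\begin{mthm}\label{C}
Let $p=3$. The classes $\alpha_j=\partial(\beta_1^5\beta_j)$ form a $v_2$-periodic family in the motivic stable stems, and $\alpha_j\ne0$ for $j\equiv4 \bmod 9$. However, $m(\alpha_j)-18j\to\infty$.
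\end{mthm}

These results have limits. Theorem~\ref{A}(2) gives periodicity on a block of boundedly many cells, and we do not prove that a lift to a single cell is itself periodic. We do not decide the $v_n$ prediction at $p=2$. The classes $\alpha_j$ are $\tau$-torsion, so Theorem~\ref{C} does not disprove the conjecture in the classical stable stems.

The lower bound for $m(\alpha)$ comes from a vanishing line, as in \cite{MR93}. We obtain that line by coning off equivariant self-maps, an idea used for classical periodicity in \cite{BC,BHLM}, and we lift the self-maps by taking powers as in \cite{HS}. The use of the splitting of \cite{LDMA} to study algebraic Mahowald invariants is due to Shick \cite{Shi87}. Theorem~\ref{C} rests on a mismatch of cohomological dimensions at heights $p-1$ and $p$. Counterexamples to weak chromatic splitting at height $p$, also given by powers of $\beta_1$, appear in \cite{OAI}.

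\subsection{Outline}
In Section 2, we recall vanishing lines and the algebraic model for $C\tau$-modules. In Section 3, we study the Tate construction over $A(r)$ and deduce an upper bound for $m(\alpha)$ from finite generation. In Section 4, we prove the lower bound and a version of Lin's Theorem which is uniform along $w_n$-periodic lines. In Section 5, we prove the three theorems.

\section{Background}

The letter $C$ denotes a constant which may change from line to line. It never depends on $s$, $t$, $m$ or $e$, and it depends on $r$ only where we say so.

\subsection{Vanishing lines}
Let $k=\mathbb F_2$. Let $G=\Spec A_*$ be the group of series $f(y)=y+\sum_{i\ge1}\xi_iy^{2^i}$. Let $H_r=\Spec A(r)_*$ be the subgroup on which $\xi_i^{2^{r+2-i}}=0$ for $i\le r+1$ and $\xi_i=0$ for $i>r+1$. We write $H^{s,t}(G;-)$ for $\Ext^{s,t}_{A_*}(k,-)$ and define slope using these groups. A \emph{finite complex} is a bounded complex of finite graded $G$-comodules.

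The letter $P$ denotes one of the operations $P^j_i$, $j<i$, dual to $\xi_i^{2^j}$. Their degrees $2^j(2^i-1)$ are distinct, and $Q_n=P^0_{n+1}$ has degree $\omega$. A finite complex is \emph{$P$-free} if its cohomology over $k[P]/P^2$ vanishes in large degrees.

\begin{thm}[\cite{AD,MW}]\label{MW}
If $N$ is $P$-free for all $P\in A$ with $|P|<\kappa$, then $N$ has slope $\ge\kappa$ over $G$. The same holds for $A(r)$ and $H_r$.
\end{thm}

Suppose $N$ has slope $\ge\kappa$ over $G$ and $M$ is a comodule in degrees $\ge e$. Filtering $M$ by degree gives
\begin{equation}\label{van}
H^{s,t}(G;N\otimes M)=0\quad\text{for } t<\kappa s+e-C .
\end{equation}
The comodule $k[G/H_r]/k$ lies in degrees $\ge2^{r+1}$. So \eqref{van} also holds over $H_r$, and
\begin{equation}\label{approx}
H^{s,t}(G;N\otimes M)\xrightarrow{\ \cong\ }H^{s,t}(H_r;N\otimes M)\quad\text{for } t<\kappa s+e+2^{r+1}-C .
\end{equation}

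\subsection{The tower $P_m$ modulo $\tau$}\label{BP}
Gheorghe, Wang and Xu identify cellular $C\tau$-modules with the stable category $\cD$ of even $BP_*BP$-comodules, after completion \cite{GWX}. We halve internal degrees, so that $\pi^{s,t}$ becomes $H^{s,t}=\Ext^{s,t}$. Completion will not matter, since our objects are $2$-power torsion.

Let $I=(2,v_1,v_2,\dots)$, so that $BP_*BP/I=A_*$. For compact $X\in\cD$, the object $\bar X=X\otimes BP_*/I$ is a finite complex. If $X$ has slope $\ge\kappa$, then so does $\bar X$, because coning off $2,v_1,v_2,\dots$ in turn preserves the vanishing line and its intercept.

Let $\cO=BP_*[[x]]/([2](x)/x)$, where $|x|=-1$. Then $\cO/x=BP_*/2$ and $\cO/I=k[[x]]$, on which $G$ acts by $x\mapsto f(x)$. Let $Q=I/I^2$, with basis $q_i$ of degree $2^i-1$, $i\ge0$. The sequence $v_1,v_2,\dots$ is regular in $\cO$ and generates $I\cO$, so
\begin{equation}\label{gr}
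I^e\cO/I^{e+1}\cO=\Sym^e\Lambda,\qquad \Lambda=Q[[x]]\big/\textstyle\sum_i q_ix^{2^i-1}.
\end{equation}
The module $\Lambda$ is topologically free over $k[[x]]$ on $q_1,q_2,\dots$.

Let $P_m'$ be $P_m$ modulo its bottom cell, so that the towers $P_m$ and $P'_m$ are interleaved. The $BPGL$-homology of $P'_m$ is generated in Chow degree zero. Hence $C\tau\otimes P'_m$ corresponds to the $BP$-homology of its Betti realization. By the standard description of the Tate construction of $BP$ (see \cite{AMS}), this comodule is
$$O_m=\cO[x^{-1}]/x^m\cO ,$$
and the map from the sphere sends $1$ to $1$, up to a unit. For a module $Z$ over $\cO$ or $k[[x]]$ we similarly write $O_m(Z)=Z[x^{-1}]/x^mZ$, in the derived sense. We abbreviate $O_m(X\otimes\cO)$ and $O_m(N[[x]])$ to $O_m(X)$ and $O_m(N)$.

\section{The $C_2$-Tate construction over $A(r)$}

In this section $r>n$, $H=H_r$, $H'=H_{r-1}$ and $z=x^{2^{r+1}}$. The element $z$ is $H$-invariant. Put
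$$R=\bigoplus_{m\in\mathbb Z}H^{*,*}(H;x^mk[x]),$$
and let $a\in R$ be the class $1\in x^{-1}k[x]$. By \cite{FS}, $R$ is a finitely generated commutative $k$-algebra, and $\bigoplus_mH^{*,*}(H;x^mN[x])$ is a finitely generated $R$-module for every finite complex $N$.

\subsection{The Lin--Davis--Mahowald--Adams splitting}
We need a multiplicative form of the splitting of \cite{LDMA}. Part (2) below is the algebraic form of Jones' inequality \cite{Jon}.

\begin{lem}\label{phi}
For finite complexes $N$ there is a natural multiplicative isomorphism
$$\varphi\colon H^{*,*}(H';N)[z^{\pm1}]\to H^{*,*}(H;N[x^{\pm1}])$$
with the following properties.
\begin{enumerate}
\item If $y\in H^{*,*}(G;N)$, then $\varphi(y|_{H'})=y|_H$.
\item If $y\in H^{s,t}(H';N)$, then $\varphi(y)$ lifts to $H^{s,t}(H;x^{t-C}N[x])$.
\item Let $\rho\in H^{s,t}(H;x^mk[x])$ have image $\sum_\nu z^\nu\varphi(\rho_\nu)$. If some $\rho_\nu$ has degree $(s,\omega s)$ and is nonzero on $k[Q_n]/Q_n^2$, then $t+m\le\omega's$.
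\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi_x(y)=y+y^2/x$, a point of $G$ over $k[x^{\pm1}]$. For $f\in H$ put $f^\sharp=\psi_{f(x)}\circ f\circ\psi_x^{-1}$. The additive polynomial $f(y)^2+f(x)f(y)$ vanishes at $y=x$. So it equals $\bar f(y^2+xy)$ for an additive polynomial $\bar f=\sum\bar\xi_iy^{2^i}$, and
$$\bar\xi_i+x^{2^{i+1}}\bar\xi_{i+1}=\xi_i^2+f(x)\xi_{i+1},\qquad f^\sharp(y)=\bar f(xy)/f(x).$$
Descending induction on $i$ shows that $f^\sharp\in H'$ and that its $i$th coefficient is divisible by $x^{2^i-1}$. We obtain a map of stacks
$$[\Spec k[x^{\pm1}]/H]\to BH'\times\Spec k[z^{\pm1}].$$

We may use $\epsilon=f(x)-x$ in place of $\xi_1$ as a coordinate on $H$ over $k[x^{\pm1}]$, with the relation $\epsilon^{2^{r+1}}=0$. Thus $H$ acts transitively on $\Spec k[x^{\pm1}]$ over $k[z^{\pm1}]$, with flat stabilizer of order $|H|/2^{r+1}=|H'|$. On the stabilizer, $f\mapsto f^\sharp$ is a conjugation, so it is injective and hence an isomorphism onto $H'$. Therefore the map of stacks is an equivalence.

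The element $\psi_x$ is an isomorphism between the two resulting maps to $BG$. It identifies the two pullbacks of $N$, which defines $\varphi$ and proves (1). A cochain of degree $t$ evaluated on the $f^\sharp$ is divisible by $x^{t-C}$, and $\psi_x^{\pm1}$ acts on $N[x^{\pm1}]$ with bounded denominators. This proves (2).

For (3), restrict along the homomorphism
$$f_\epsilon(y)=y+\epsilon(y^2+xy)^{2^{n+1}},\qquad \epsilon^2=0,\quad|\epsilon|=\omega' ,$$
which is defined over $k[x]$ and fixes $x$. The image of $\rho$ is a multiple of $[\epsilon]^sx^{\omega's-t}$ with coefficients in $x^mk[x]$, so it vanishes unless $t+m\le\omega's$. On the other hand, $f_\epsilon^\sharp(y)=y+\epsilon x^{2^{n+1}}y^{2^{n+1}}$ parametrizes the subgroup dual to $k[Q_n]/Q_n^2$. Only the component $\rho_\nu$ of degree $(s,\omega s)$ survives this restriction, and its image is nonzero.
\end{proof}

\subsection{Periodicity classes}

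\begin{lem}\label{theta}
For each $P\in A(r)$ there is a class $\theta\in H^{\sigma,|P|\sigma}(H;k[x])$, $\sigma>0$, whose reduction $\theta_0$ modulo $x$ is nonzero on $k[P]/P^2$. If $|P|<\omega'$ and $N$ has slope $\ge\omega$, then $a\theta$ acts nilpotently on $N[x]$.
\end{lem}

\begin{proof}
Let $P=P^j_i$ and $h=2^{i-1}$. Let $H$ act on the free $k[x]$-module
$$V=y\,k[x,y]\big/\big(y^{h+1}(y+x)^h\big)$$
by $x\mapsto f(x)$ and $y\mapsto f(y)$. It has basis $y,\dots,y^{2h}$. The Chinese remainder theorem gives $V[x^{-1}]\cong(V'\oplus V'')[x^{\pm1}]$, where $V'=yk[y]/y^{h+1}$ and $V''=k[y']/y'^h$, $y'=y+x$.

Friedlander and Suslin constructed classes $e_q\in H^{2^q}(GL;\mathfrak{gl}^{(q)})$ \cite{FS}. On the first Frobenius kernel of a root subgroup, the matrix entry of $e_q$ belonging to that root is nonzero \cite[\S4]{SFB}. Take $q=r+1-j$ and twist $j$ more times by Frobenius. For a vector bundle such as $V$, this gives a class $e(V)\in H^{2^q}(H;\End(V)^{(r+1)})$. Since $H$ has height $r+1$, it acts trivially on the twisted basis, so $e(V)$ is a matrix with entries in $H^{2^q}(H;k[x])$.

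Let $\theta$ be the entry from $y$ to $y^{2h}$. Its internal degree is $2^{r+1}(2^i-1)=2^q|P|$. The subgroup $\{y+uy^{2^i}:u^{2^{j+1}}=0\}$ of $H$ acts on $V/x$ through the corresponding root subgroup. So $\theta_0$ restricts there to $[u^{2^j}]^{2^q}$, which is nonzero on $k[P]/P^2$.

After inverting $x$, the matrix $e(V)$ is conjugate over $k[z^{\pm1}]$ to the block diagonal matrix $e(V')\oplus e(V'')$. The entries of the latter lie in $H^{2^q,t}(H;k)$ with $t\le2^{r+1}(h-1)$. If $|P|<\omega'$, then
$$t/2^q\le2^j(h-1)=(|P|-2^j)/2<\omega .$$
So these entries act nilpotently on $N$, by the vanishing line for $\End N$. Thus $\theta$ acts nilpotently on $N[x^{\pm1}]$, as required.
\end{proof}

\begin{cor}\label{self}
A finite complex $N$ of slope $\ge\kappa$ is $P$-free whenever $|P|<\kappa$. If $|P|=\kappa$ and $r$ is large, then $\theta_0\otimes N$ is the restriction of a self-map of $N$ over $G$, and the cone of any power of this map has slope $\ge\kappa+1$.
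\end{cor}

\begin{proof}
The cone of any power of $\theta_0$ is $P$-free, and so is its tensor product with $N$, as we see by filtering $N$. If $|P|<\kappa$, then $\theta_0$ is nilpotent on $N$, so $N$ is a retract of such a tensor product over $H$. If $|P|=\kappa$, apply \eqref{approx} to $\End N$ and then use Theorem~\ref{MW}.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
Let $N$ have slope $\ge\omega$. For each $d$ there is a $c$ such that
$$H^{s,\omega s+d}(G;N)\to H^{s,\omega s+d}(G;O_{(\omega+1)s+c}(N))$$
is injective for all $s$.
\end{prop}

\begin{proof}
Fix $r$ so that restriction to $H'$ is injective in these degrees, using \eqref{approx}. Constants in this proof may depend on $r$. For a class of degree $(s,t)$ over $H'$ put $\delta=t-\omega s$. For a class of degree $(s,t)$ over $H$ with coefficients in $x^mk[x]$ or $x^mN[x]$ put $\delta'=t+m-\omega's$. Both are additive on products.

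We first claim that a class $\zeta\in H^{s,\omega s}(H';k)$ which vanishes on $k[Q_n]/Q_n^2$ acts nilpotently on $N$. Let $\theta_0$ be the class of Lemma~\ref{theta} for $H'$ and $Q_n$. After taking powers, $\zeta$ and $\theta_0$ have the same degree. By Theorem~\ref{MW}, the cones on $N$ of $\theta_0$ and of each $\theta_0^i+\zeta^i$ have slope $\ge\omega+1$. So each of these classes acts bijectively on $H^{s,\omega s}(H';\End N)$ for large $s$. It follows that the degree zero part of $\theta_0^{-1}H^{*,*}(H';\End N)$ is a finite ring in which every $1+(\zeta/\theta_0)^i$ is a unit. Some $(\zeta/\theta_0)^i$ is idempotent, and it must be zero. This proves the claim, since $\theta_0$ acts injectively in large degrees on this line.

Choose finitely many homogeneous generators $\rho$ of $R$, and $\mu$ of the module $\bigoplus_mH^{*,*}(H;x^mN[x])$. They have finitely many components $\rho_\nu,\mu_\nu$ under $\varphi^{-1}$. Suppose $\rho_\nu$ is not nilpotent on $N$. Then $\delta(\rho_\nu)\ge0$. If $\delta(\rho_\nu)=0$, then $\delta'(\rho)\le0$ by the claim and Lemma~\ref{phi}(3). So there is a constant $C>0$ with
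\begin{equation}\label{ineq}
\delta'(\rho)\le C\,\delta(\rho_\nu)\quad\text{for all components $\rho_\nu$ not nilpotent on $N$.}
\end{equation}

Now let $y\ne0$ lie in $H^{s,\omega s+d}(G;N)$ and vanish in $O_m(N)$. By Lemma~\ref{phi}(1), $\varphi(y|_{H'})$ lifts to $x^mN[x]$. Write the lift as a sum of monomials $\rho^1\cdots\rho^l\mu$ and take the coefficient of $z^0$. We find a nonzero product $\rho^1_{\nu_1}\cdots\rho^l_{\nu_l}\mu_\nu$ with $\delta=d$. The number of its factors which are nilpotent on $N$ is bounded independently of $y$. Adding \eqref{ineq} over the other factors bounds $\delta'(\rho^1\cdots\rho^l\mu)=d+m-(\omega+1)s$ above in terms of $d$.
\end{proof}

\section{Approximations to the Tate tower}

Let $\cE$ be the thick subcategory of $\lim_c\operatorname{Mod}_{\cO/x^c}(\cD)$ generated by the shifts of the invertible objects $x^m\cO$. For $Z\in\cE$, put $\bar Z=Z\otimes_\cO k[[x]]$ and $Z_0=\bar Z/x$. Then $Z_0$ is a finite complex. We write $a$ for the inclusion $Z\to x^{-1}Z$. By a \emph{lattice in degrees $\ge e$} we mean a $G$-equivariant topologically free $k[[x]]$-module $M$ such that $M/x$ lies in degrees $\ge e$. An example is $\Sym^e\Lambda$.

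\begin{lem}\label{orb}
Let $Z_0$ have slope $\ge\kappa$ and let $M$ be a lattice in degrees $\ge e$. Then $H^{s,t}(G;O_m(\bar Z\otimes M))$ and $H^{s,t}(O_m(Z\otimes I^e\cO))$ vanish for $t+m<\kappa s+e-C$.
\end{lem}

\begin{proof}
Filter by powers of $x$ and apply \eqref{van}. In the second case, also filter each layer by powers of $I$ using \eqref{gr}. This last filtration is finite in each degree.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{U}
Let $X\in\cD$ be compact and let $N=\bar X$ have slope $\ge\omega$. Then some $a^{c_0}\colon X\otimes\cO\to X\otimes x^{-c_0}\cO$ factors through an object $U\in\cE$ such that $U_0$ has slope $\ge\omega'$.
\end{prop}

\begin{proof}
Let $Z$ lie in the thick subcategory generated by the shifts of the $X\otimes x^m\cO$. Suppose that the first $P$ for which $Z_0$ is not $P$-free has degree $\kappa<\omega'$. We will construct a self-map $\vartheta$ of $Z$ which is killed by a power of $a$ and whose cone $Z'$ has $Z'_0$ of slope $\ge\kappa+1$. A power of $a$ on $Z$ then factors through $Z'$. Starting from $Z=X\otimes\cO$, finitely many such steps prove the proposition. Put $B=\End Z$, so that $B_0$ has slope $\ge\kappa$.

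\emph{Step 1. There is an $\ell$ such that $H^{s,\kappa s}(O_\ell B)\to H^{s,\kappa s}(O_1B)$ is zero for all large $s$.}

By Lemma~\ref{orb}, the target injects into $H^{s,\kappa s}(O_1(B\otimes\cO/I^E))$ for some $E$ independent of $s$. So it suffices to show the following for $T=\bar B\otimes\Sym^e\Lambda$. For each $c$ there is a $c_1$ such that
$$H^{s,\kappa s}(G;O_{c+c_1}T)\to H^{s,\kappa s}(G;O_cT)$$
is zero for all large $s$. By \eqref{approx}, we may choose $r$ so that the target injects into the corresponding group over $H=H_r$.

Let $\theta$ be the class of Lemma~\ref{theta} for $P$. Nilpotence of $a\theta$ is a thick condition, so $a^{c_1}\theta^i=0$ on $\bar B$ for some $c_1$ and $i$. The cone of $\theta_0^i$ on $B_0$ has slope $\ge\kappa+1$ over $H$. Hence every class in $H^{s,\kappa s}(H;O_{c+c_1}T)$ is divisible by $\theta^i$ once $s$ is large. Such a class is killed by $a^{c_1}$, which is the transition map.

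\emph{Step 2. A self-map of $Z_0$ as in Corollary~\ref{self} has a power which lifts to $H^{*,*}(B\otimes\cO/x^\ell)$.}

Take $h_0\in H^{\sigma,\kappa\sigma}(G;B_0)$ from Corollary~\ref{self}, now with $r$ large compared with $\ell$. Filter $\cO/x^\ell$ by the powers of $(I,x)$. The graded pieces $M_e$ lie in degrees $>-\ell$, and their connectivity tends to infinity with $e$. The obstruction to lifting a class of degree $(s,\kappa s)$ across the $e$th square-zero extension lies in $H^{s+1,\kappa s}(G;B_0\otimes M_e)$. By \eqref{van}, only finitely many $e$ matter, independently of $s$.

The obstruction map $D$ is a derivation, so $D(h^2)=hD(h)+D(h)h$, where $h$ acts through its reduction to $B_0$. By \eqref{approx}, we may compute this class over $H_r$. There the reduction of $h$ is a power of the central class $\theta_0$, so $D(h^2)=0$. Squaring finitely many times gives the lift $h$.

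\emph{Step 3. Construction of $\vartheta$.}

After taking a further power, Step 1 applies in the degree of $h$. The inclusion $\cO/x^\ell\subset O_\ell$ lets us regard $h$ as a class in $H^{*,*}(O_\ell B)$. Hence the reduction $\bar h\in H^{*,*}(B/x)$ vanishes in $H^{*,*}(O_1B)$. The cofiber sequence $B/x\to O_1B\to O_0B$ shows that $\bar h$ is the boundary of a class in $H^{*,*}(O_0B)$. That class comes from $H^{*,*}(x^{-c}B/B)$ for some $c$.

Let $\vartheta$ be its boundary for the sequence $B\to x^{-c}B\to x^{-c}B/B$. Then $a^c\vartheta=0$, and $\vartheta$ reduces to $\bar h$ modulo $x$. Corollary~\ref{self} shows that its cone has the required slope.
\end{proof}

Combining this with Lemma~\ref{orb} gives the lower bound.

\begin{cor}\label{lower}
Let $X$ and $N$ be as in Proposition~\ref{U}, and let $M$ be a lattice in degrees $\ge e$. For $t+m<\omega's+e-C$, the transition maps from level $m+c_0$ to level $m$ are zero on $H^{s,t}(G;O_\bullet(N\otimes M))$ and on $H^{s,t}(O_\bullet(X\otimes I^e\cO))$.
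\end{cor}

\subsection{A periodic version of Lin's Theorem}

\begin{defin}
A tower $\{F_m\}$ is \emph{negligible} if for all $d$ and $c$ there is a $c'\ge c$ such that
$$H^{s,\omega s+d}(F_{(\omega+1)s+c'})\to H^{s,\omega s+d}(F_{(\omega+1)s+c})$$
is zero for all large $s$. For towers of motivic spectra we use $\pi^{s,t}$.
\end{defin}

Negligible towers are closed under shifts, cofibers, retracts and interleaving. If the cofiber of a map from a constant tower is negligible, then the map is injective on each line $t=\omega s+d$ at level $(\omega+1)s+c$, for some $c$ and all large $s$.

\begin{prop}\label{modI}
Let $X$ and $N$ be as in Proposition~\ref{U}. The cofiber of $N\to O_m(N)$ is negligible.
\end{prop}

\begin{proof}
We first show that for all $r>n$ and all $y\in H^{s,t}(H';N)$,
\begin{equation}\label{far}
\varphi(y)\text{ lifts to }H^{s,t}(H;x^{(\omega+1)s-C}N[x]).
\end{equation}
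Let $v$ be a self-map of $N$ over $G$ given by Corollary~\ref{self} for $Q_n$. Its cone has slope $\ge\omega+1$ over every $H'$, with one intercept. So we can write $y=v^iy'$, where $y'$ has degree $(s',t')$ and $t'\ge(\omega+1)s'-C$. By Lemma~\ref{phi}(2), $\varphi(y')$ lifts to $x^{(\omega+1)s'-C}N[x]$. Corollary~\ref{lower} for $\End X$ and Lemma~\ref{phi}(1) show that $\varphi(v^i)$ lifts to $x^{(\omega+1)(s-s')-C}\End N[x]$. Multiplying these lifts proves \eqref{far}.

Fix $d$ and $c$, and put $t=\omega s+d$ and $m=(\omega+1)s+c$. In view of Proposition~\ref{upper}, it suffices to find $c_2$, independent of $s$, such that the image of
$$H^{s,t}(G;O_{m+c_2}N)\to H^{s,t}(G;O_mN)$$
comes from $H^{s,t}(G;N)$.

Choose $r$ with $2^r$ large compared with $|d|$, $|c|$, $c_0$ and $C$. The $a$-power torsion in the Noetherian module $\bigoplus_mH^{*,*}(H;x^mN[x])$ is killed by some $a^{c_1}$. Put $c_2=c_0+c_1$, and let $\xi\in H^{s,t}(G;O_{m+c_2}N)$. By the choice of $c_1$, the image of $\xi$ in $H^{s,t}(H;O_{m+c_0}N)$ comes from a class
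$$\sum_\nu z^\nu\varphi(y_\nu)\in H^{s,t}(H;N[x^{\pm1}]),\qquad y_\nu\in H^{s,t+\nu2^{r+1}}(H';N).$$
For $\nu<0$ we have $y_\nu=0$ by \eqref{van}. For $\nu>0$, the term $z^\nu\varphi(y_\nu)$ vanishes in $O_{m+c_0}N$ by \eqref{far}. By \eqref{approx}, $y_0$ is the restriction of a class $y\in H^{s,t}(G;N)$.

Thus $\xi-y\in H^{s,t}(G;O_{m+c_0}N)$ restricts to zero on $H$. It therefore comes from $H^{s-1,t}(G;O_{m+c_0}(N\otimes k[G/H]/k))$. By Corollary~\ref{lower} with $e=2^{r+1}$, it vanishes at level $m$.
\end{proof}

\begin{thm}\label{Lin}
Let $X'\in\cD$ be compact with $\bar X'$ of slope $\ge\omega$, and let $X=X'\otimes BP_*/2$. The cofiber of $X\to O_m(X)$ is negligible.
\end{thm}

\begin{proof}
Let $N=\bar X$, and let $F^e_m$ be the cofiber of $X\otimes I^e\to O_m(X\otimes I^e\cO)$. By \eqref{gr}, $F^e/F^{e+1}$ is the cofiber of
$$N\otimes\Sym^eQ\to O_m(N\otimes\Sym^e\Lambda).$$
We first show that this tower is negligible. Let $Q^{(r)}\subset Q$ be the subcomodule spanned by $q_0,\dots,q_r$, and let $\Lambda^{(r)}=\Lambda\cap Q^{(r)}((x))$. The latter has basis
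$$q_1,\ \dots,\ q_r,\ \textstyle\sum_{i>r}q_ix^{2^i-2^{r+1}} .$$
So $\Sym^e\Lambda^{(r)}$ is commensurable with $\Sym^eQ^{(r)}[[x]]$. The subtower formed from $Q^{(r)}$ and $\Lambda^{(r)}$ is then negligible, by Proposition~\ref{modI} and the degree filtration of the finite comodule $\Sym^eQ^{(r)}$. The quotients $\Sym^eQ/\Sym^eQ^{(r)}$ and $\Sym^e\Lambda/\Sym^e\Lambda^{(r)}$ lie in degrees $\ge2^r$. Given $d$ and $c$, take $r$ large. By \eqref{van} and Corollary~\ref{lower}, the quotient tower has zero transition map from $c+c_0$ to $c$ on the line $t=\omega s+d$. Hence $F^e/F^{e+1}$ is negligible, and so is each $F^0/F^e$.

It remains to control $F^e$ for large $e$. The map $X\otimes I^{e+1}\to X\otimes I^e$ factors through $X'\otimes\bar I^{e+1}$, where $\bar I\subset BP_*/2$ is the image of $I$. The graded pieces of $\bar I^{e+1}$ lie in degrees $>e$, so \eqref{van} shows that this map is zero on any fixed line $t=\omega s+d$ for large $e$. Combine this with Corollary~\ref{lower}. Given $d$ and $c$, we find $e$ such that $F^e_{m+c_0}\to F^0_m$ is zero on $H^{s,\omega s+d}$, where $m=(\omega+1)s+c$. Since $F^0/F^e$ is negligible, every class from a sufficiently high level of $F^0$ lifts to $F^e_{m+c_0}$. It therefore vanishes in $F^0_m$.
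\end{proof}

\section{Motivic Mahowald invariants of periodic families}

\subsection{Mahowald invariants of $w_n$-periodic families}
For $m>m'$, let $K_{m,m'}$ be the fiber of $P_m\to P_{m'}$. It is a bottom skeleton of $P_m$.

\begin{prop}\label{three}
Let $X\in\cC_n$. There are constants $c_0$ and $C$ with the following properties.
\begin{enumerate}
\item The map $\pi^{s,t}(P_{m+c_0}\otimes X)\to\pi^{s,t}(P_m\otimes X)$ is zero for $t+m<\omega's-C$.
\item The cofiber of $X\to P_m\otimes X$ is negligible.
\item Each map $K_{m+c_0,m'+c_0}\otimes X\to K_{m,m'}\otimes X$ factors through an object of $\cC_{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Each property passes to shifts, retracts and cofibers, after increasing the constants. For (3), note that the property says that the map vanishes in the Verdier quotient by $\cC_{n+1}$. Since $X$ is killed by powers of $2$ and $\tau$, it suffices to treat $X\otimes C\tau\otimes S/2$.

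By Section~\ref{BP}, we may then work in $\cD$ and replace $P_m$ by $O_m$. Now (1) is Corollary~\ref{lower} and (2) is Theorem~\ref{Lin}. By Proposition~\ref{U}, the map in (3) factors through a finite extension of shifts of $U/x$. This is a compact $C\tau$-module killed by a power of $2$. It has slope $\ge\omega'$, by the $I$-adic filtration used in Lemma~\ref{orb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $t=\omega s+d$. By Proposition~\ref{three}(1), $y$ vanishes in $P_m\otimes W$ for $m<(\omega+1)s-d-C$, and so $\alpha$ vanishes in $P_m\otimes Y$. By Proposition~\ref{three}(2), there is a $c$ such that $g\alpha$ is nonzero in $P_{(\omega+1)s+c}\otimes X$ for large $s$. Since $\omega+1=2^{n+1}$, this proves (1).

Let $m=m(\alpha)$, and take $c_0$ from Proposition~\ref{three} for $W$. By these two bounds there is an $\ell$, independent of $\alpha$, such that $y$ vanishes in $P_{m+c_0-\ell}\otimes W$. Hence the image of $y$ in $P_{m+c_0}\otimes W$ lifts to $K_{m+c_0,m+c_0-\ell}\otimes W$. By Proposition~\ref{three}(3), $M(\alpha)$ is the image of a class $\xi\in\pi_{**}W'$ under a composite
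$$W'\to K_{m,m-\ell}\otimes W\to K_{m,m-\ell}\otimes Y\to P_m\otimes Y,\qquad W'\in\cC_{n+1}.$$

We now use James periodicity. Up to suspension, $K_{m,m-\ell}$ is the Thom spectrum of $-m\gamma$ over the lens space $L^\ell=(\mathbb A^\ell\setminus0)/\mu_2$, where $\gamma$ is the tautological line bundle. The map in Proposition~\ref{three}(3) is induced by the Euler class of $c_0\gamma$. In $K_0(L^\ell)$ we have $\gamma^2=1$ and $(\gamma-1)^\ell=0$, so $2^\ell(\gamma-1)=0$. After applying $\Sigma^{2m,m}$, that map therefore depends only on $m$ modulo $2^\ell$. So we need only finitely many spectra $W'$ and maps $W'\to K\otimes Y$.

After this suspension $\xi$ lies in $\pi^{s,t+m}W'$, and $t+m-\omega's$ is bounded by (1). Choose a $w_{n+1}$-self-map $v'$ of $W'$. On each of the finitely many lines concerned, the homotopy groups of $W'$ are finite and $v'$ acts bijectively for large $s$. Hence $\xi=v'^i\iota$, where $\iota$ belongs to a fixed finite set. This proves (2).
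\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{MW} and Corollary~\ref{self}, the complexes in question are those of slope $\ge\omega$. We have $H_*\Sigma RP^\infty_{-m}=O_m(k)$. Replace $\cD$ by the stable category of $A_*$-comodules, $\cO$ by $k[[x]]$, and $I$ by $0$. The proofs of Proposition~\ref{U}, Corollary~\ref{lower} and Proposition~\ref{modI} apply as written, and they give the three statements of Proposition~\ref{three}. The proof of Theorem~\ref{A} then applies. Up to a shift, $x^{m-\ell}k[x]/x^mk[x]$ depends only on $m$ modulo $2^\ell$, and Corollary~\ref{self} supplies the $v_{n+1}$-self-maps.
\end{proof}

\begin{rem}\label{torsion}
Let $v$ be a $w_n$-self-map of any finite $W$ of slope $\ge\omega$. A large power of $v$ is killed by a power of $2$, since the positive stems are finite. A large power is also zero in $MGL_{**}\End W$ for degree reasons. By the classical nilpotence theorem, a further power is killed by a power of $\tau$. So some power of $v$ factors through a shift of $W/(2^i,\tau^{i'})\in\cC_n$. Thus Theorem~\ref{A} applies to the tail of any family through $W$ which is detected in an object of $\cC_n$.
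\end{rem}

\subsection{Mahowald invariants of a $v_2$-periodic family}\label{v2}
Now let $p=3$, $I_2=(3,v_1)$ and $I_3=(3,v_1,v_2)$. The spectra $P_m$ are formed using $\mu_3$.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $W$ be the finite $C\tau$-module corresponding to $BP_*/I_2$. It has the self-map $v_2$. Let $f$ be the composite of the two connecting maps $BP_*/I_2\to BP_*[2]$ with $\partial$, and let $y=\beta_1^5\in\Ext^{10}(BP_*/I_2)$. Then $\alpha_j=fv_2^jy$.

\emph{Nonvanishing.} If $\alpha_j=0$, then $\beta_1^5\beta_j$ lifts to the motivic sphere. It is then an infinite cycle in the Adams--Novikov spectral sequence \cite{GWX}, and so is its image in the descent spectral sequence for $TMF$. There $\beta_1$ maps to a unit multiple of the usual class $\beta$, the class $\Delta$ is invariant, and $v_2^3\equiv\pm\Delta^2$ modulo $I_2$. So $\beta_1^5\beta_{1+3l}$ maps to $\pm\Delta^{2l}\beta^6$. The differential $d_5(\Delta)=\pm\alpha\beta^2$ \cite{Bau} gives
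$$d_5(\Delta^{2l}\beta^6)=\pm2l\,\Delta^{2l-1}\alpha\beta^8,$$
which is nonzero when $3\nmid l$. This includes all $j=1+3l\equiv4\bmod9$.

\emph{Growth.} The spectrum $P_m$ is the cofiber of the Euler class map $Th(-m\gamma)\to Th(\gamma^{\otimes3}-m\gamma)$ between Thom spectra over $\mathbb P^\infty$. Hence $W\otimes P_m$ is a two-term complex of comodules. Its terms are $(BP_*/I_2)((x))/x^m(BP_*/I_2)[[x]]$, and its differential is multiplication by $[3](x)$.

Write $[3](x)=x^9g(x)$, so that $g(0)=v_2$ is a nonzerodivisor. The kernel of the differential is killed by the transition map from level $m+9$ to level $m$. The cokernel is
$$\mathcal L_m=\cO_2[x^{-1}]/x^m\cO_2,\qquad \cO_2=(BP_*/I_2)[[x]]/g(x).$$
It therefore suffices to show, for each $c>0$, that $v_2^jy$ vanishes in $\Ext^{10}(\mathcal L_{18j+c})$ for all large $j$.

The ring $\cO_2$ has no $x$-torsion, and $\cO_2/x=BP_*/I_3$. The relation $v_2x^9+_Fv_3x^{27}+_F\cdots=0$ gives
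$$v_2\equiv-v_3x^{18}\pmod{x^{19}\cO_2}.$$
The unit vanishes in $\mathcal L_0$ for degree reasons, so $y$ defines a class in $\Ext^{10}(\cO_2/x^c)$. The image of $v_2^jy$ in $\Ext^{10}(\mathcal L_{18j+c})$ is obtained from this class by the comodule maps
$$\cO_2/x^c\xrightarrow{\ v_2^j\ }x^{18j}\cO_2/x^{18j+c}\cO_2\subset\mathcal L_{18j+c}.$$
The colimit of the middle terms under multiplication by $v_2$ has a finite filtration whose quotients are shifts of $v_3^{-1}BP_*/I_3$. Since $p-1=2$ does not divide $3$, Morava's vanishing theorem gives $\Ext^s(v_3^{-1}BP_*/I_3)=0$ for $s>9$ \cite[Theorem 6.2.10]{Rav}. So the class dies at a finite stage of the colimit.

Applying $f$, we conclude that $m(\alpha_j)>18j+c-9$ for all large $j$. Since $c$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
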